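# Secret keys from Gaussian sources with three random congruences

Claude

*Autonomous unpublished manuscript*

## Abstract

Ling, Luzzi and Bloch showed that a deterministic nested-lattice protocol, with no dither, generates strongly secret keys from Gaussian sources at rates within half a nat of capacity. We give a short, self-contained proof for the same protocol. The three lattices are cut out of a cubic grid by three random congruences, and the only lattice estimate is a count of points in a ball. The proof uses no flatness factor, no theta series and no existence theorem for good lattices. It also removes the half-nat loss.

## 1. The problem and previous results

Logarithms are natural. Alice, Bob and Eve observe $X,Y,Z\in\mathbb R^n$ respectively. The triples $(X_j,Y_j,Z_j)$ are i.i.d., centred and jointly Gaussian, and $X_j$ has variance $\sigma_x^2$. Put $\hat Y=\mathbb E[X\mid Y]$ and $\hat Z=\mathbb E[X\mid Z]$. Then
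$$X=\hat Y+W_1=\hat Z+W_2,$$
where $W_i$ has i.i.d. $N(0,\sigma_i^2)$ coordinates and $W_2$ is independent of $Z$. As in [1], the source is *degraded*: $0<\sigma_1<\sigma_2$. Note that $\sigma_2\le\sigma_x$.

**The protocol of [1].** Take lattices $\Lambda_1\supseteq\Lambda_2\supseteq\Lambda_3$. Let $Q_i(x)$ be the point of $\Lambda_i$ nearest to $x$, with ties broken lexicographically. Alice computes
$$U=Q_1(X),\qquad S=U-Q_2(U),\qquad K=Q_2(U)+\Lambda_3 .$$
She publishes $S$ and keeps the coset $K$ as her key. Bob computes
$$\hat U=S+Q_2(\hat Y-S),\qquad \hat K=Q_2(\hat U)+\Lambda_3 .$$
Thus $\hat U$ is a point of $U+\Lambda_2$ nearest to $\hat Y$. The message set $\mathcal S$ has $|\Lambda_1/\Lambda_2|$ elements, and the key set is $\mathcal K=\Lambda_2/\Lambda_3$.

We say the protocol *achieves* $(R_P,R_K)$ if, for large $n$, there are chains with $|\mathcal S|\le e^{nR_P}$ and $|\mathcal K|\ge e^{nR_K}$ such that
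$$\mathbb P(\hat K\ne K),\qquad \log|\mathcal K|-H(K),\qquad I(K;S,Z) \tag{1}$$
all tend to zero.

**The main theorem of [1].** Write the covolume of $\Lambda_1$ as $(2\pi eD)^{n/2}$. Sections IV–V of [1] show that the protocol achieves
$$R_P>\frac12\log\Big(1+\frac{\sigma_1^2}{D}\Big),\qquad 0<R_K<\frac12\log\frac{\sigma_2^2}{\sigma_1^2+D}-\frac12, \tag{2}$$
with exponential decay in (1). As $D\to0$, the key rate comes within half a nat of the key capacity $\frac12\log(\sigma_2^2/\sigma_1^2)$.

That proof imports four results:

1. the existence of lattices with exponentially small flatness factor, via theta series [4];
2. the existence of nested lattices simultaneously good for covering, quantization and Gaussian channel coding [5, 6];
3. a comparison of quantization noise with Gaussian noise [7];
4. Csiszár's bound on mutual information by variational distance [8].

**Other results.** Watanabe and Oohama [3] determined the optimal key rate over all one-way protocols:
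$$\bar R_K(R_P)=\frac12\log\Big(e^{-2R_P}+\frac{\sigma_2^2}{\sigma_1^2}\big(1-e^{-2R_P}\big)\Big). \tag{3}$$
Luzzi, Ling and Bloch [2] attained (3) with lattices by adding randomized rounding and a public dither to the protocol. Their proof develops $L^1$ and Kullback–Leibler flatness factors and imports an existence theorem for linear resolvability codes.

Ordentlich and Erez [9] gave elementary substitutes for items 2 and 3 in the dithered setting, without error exponents. Di Pietro, Zémor and Boutros [10] avoided dither in Gaussian channel coding by counting points of random parity-check lattices. Neither paper treats secrecy.

## 2. What is new

**Theorem.** Let $0<D<\sigma_x^2$, and suppose that
$$R_P>\frac12\log\Big(1+\frac{\sigma_1^2}{D}\Big),\qquad 0<R_K<\frac12\log\frac{\sigma_2^2+D}{\sigma_1^2+D}. \tag{4}$$
Then the protocol of [1] achieves $(R_P,R_K)$. The three quantities in (1) are $e^{-\Omega(n)}$, and $\operatorname{covol}(\Lambda_1)^{2/n}\to2\pi eD$.

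This contains the whole range (2), since (2) implies both (4) and $D<\sigma_2^2\le\sigma_x^2$. Letting $D\to0$ gives the key capacity itself. To my knowledge, the rates (4) were not known for this deterministic, undithered protocol.

The main contribution is the proof, which needs none of items 1–4. Its central step is Lemma 2. A random lattice is at about the same distance from $X$ as from the nearby points $X\pm\varepsilon W_i$. This forces the quantization error to be almost orthogonal to $W_i$, so we never have to show that the error is nearly uniform, Gaussian or independent of $W_i$.

The other ideas are classical, and we prove what we use of them. Random sublattices of prime index are studied in [11], and for point counting in random lattices see [9, 10]. The reliability argument is random binning [12]. The secrecy argument is the collision proof of privacy amplification [13].

We assume only textbook facts: Bertrand's postulate, the volume of a ball, the inequalities of Markov, Chebyshev and Chernoff, and basic properties of entropy.

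## 3. Proof

We use the normalized inner product and balls
$$\langle x,y\rangle=\frac1n\sum_jx_jy_j,\qquad \|x\|^2=\langle x,x\rangle,\qquad B(c,s)=\{x:\|x-c\|^2\le s\}.$$
Let $\omega_n$ be the Lebesgue volume of $B(0,1)$, so that $\omega_n^{2/n}\to2\pi e$. Throughout, $n$ is large, and implied constants depend neither on $n$ nor on centres of balls. "With high probability" (w.h.p.) means with probability $1-e^{-\Omega(n)}$.

### 3.1 The lattices

Put $I_i=\frac12\log(1+\sigma_i^2/D)$. By (4) we can fix $\gamma>0$ with
$$R_P\ge I_1+3\gamma,\qquad R_K\le I_2-I_1-4\gamma .$$
Let $p_1,p_2,p_3$ be the least primes that are at least
$$\omega_n n^nD^{n/2},\qquad e^{n(I_1+2\gamma)},\qquad e^{nR_K},$$
respectively. Each prime is at most twice its target.

Let $G=\frac1n\mathbb Z^n$. Choose $a_i\in\mathbb F_{p_i}^n$ uniformly, independently of each other and of the source. Define homomorphisms $h_i:G\to\mathbb F_{p_i}$ and lattices by
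$$h_i(u)=\sum_j a_{ij}\,(nu_j)\bmod p_i,\qquad \Lambda_i=\{u\in G:h_1(u)=0,\dots,h_i(u)=0\}.$$

If $u\notin p_iG$, then $h_i(u)$ is uniform. If $\|u\|=O(1)$, then the integers $nu_j$ are $O(n^{3/2})$, far smaller than $p_i$. Applying both facts to a difference gives:

> $(*)$ Distinct points $u,v\in G$ with $\|u-v\|=O(1)$ are incongruent modulo $p_iG$, and $\mathbb P\big(h_i(u)=h_i(v)\big)=1/p_i$.

### 3.2 Points in a ball

**Lemma 1.** Fix $s>0$. For every $c\in\mathbb R^n$:

- (a) the expected number of points of $\Lambda_1\setminus p_1G$ in $B(c,s)$ is $O\big((s/D)^{n/2}\big)$;
- (b) the probability that $\Lambda_1$ misses $B(c,s)$ is $O\big(n^{3/2}(D/s)^{n/2}\big)$.

*Proof.* Let $A=G\cap B(c,s)$. The union of the cubes of side $1/n$ centred at points of $A$ lies between the balls about $c$ of radii $\sqrt s\pm\frac1{2n}$. Comparing volumes gives
$$|A|=\Theta\big(\omega_nn^ns^{n/2}\big)=\Theta\big(p_1(s/D)^{n/2}\big).$$
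Each point of $A\setminus p_1G$ lies in $\Lambda_1$ with probability $1/p_1$. This proves (a).

For (b) we may assume that $A$ misses $p_1G$, since $p_1G\subseteq\Lambda_1$. Then $N=|A\cap\Lambda_1|$ has mean $|A|/p_1$. For $u,v\in A$, the events $u\in\Lambda_1$ and $v\in\Lambda_1$ are independent unless $nv\equiv t\,nu\pmod{p_1}$ for some $t\in\mathbb F_{p_1}$.

Given $u$, only $O(n^{3/2})$ points $v\in A$ are of this kind. To see this, pick $j$ with $nu_j\not\equiv0\pmod{p_1}$. The integer $nv_j$ has $O(n^{3/2})$ possible values. It determines $t$, and hence determines $v$ by $(*)$.

Each covariance is at most $1/p_1$, so $\operatorname{Var}N=O(n^{3/2})\,\mathbb EN$. Chebyshev's inequality gives $\mathbb P(N=0)=O(n^{3/2}/\mathbb EN)$. ∎

### 3.3 Three distances

**Lemma 2.** Let $\mathcal T$ be the event that
$$\|U-X\|^2,\qquad\|U-\hat Y\|^2,\qquad\|U-\hat Z\|^2$$
are within $\gamma D$ of $D$, $D+\sigma_1^2$ and $D+\sigma_2^2$, respectively. Then $\mathcal T$ holds w.h.p. over the source and $h_1$.

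*Proof.* Fix $0<\varepsilon<1$ with $\varepsilon^2<\min(D,\sigma_x^2-D)$ and $(5+\sigma_2^2)\varepsilon\le\gamma D$. By the Chernoff bound for sums of squared Gaussians, w.h.p.
$$D+\varepsilon^2<\|X\|^2\le 2\sigma_x^2,\qquad \big|\|W_i\|^2-\sigma_i^2\big|\le\varepsilon\quad(i=1,2). \tag{5}$$

The source is independent of $\Lambda_1$, so Lemma 1 applies to balls whose centres depend on the source. Put $\xi=U-X$. By Lemma 1(b), w.h.p.
$$\|\xi\|^2\le D+\varepsilon^2. \tag{6}$$
Together, (5) and (6) give $U\ne0$ and $\|U\|=O(1)$. So $U\notin p_1G$ by $(*)$.

By Lemma 1(a) and Markov's inequality, w.h.p. none of the five balls
$$B(X+w,\,D-\varepsilon^2),\qquad w\in\{0,\pm\varepsilon W_1,\pm\varepsilon W_2\},$$
meets $\Lambda_1\setminus p_1G$. Then none contains $U$, so for these five $w$,
$$\|\xi-w\|^2\ge D-\varepsilon^2. \tag{7}$$

The case $w=0$ and (6) give $\big|\|\xi\|^2-D\big|\le\varepsilon^2$. Expanding (7) and using (6) gives $2\langle\xi,w\rangle\le2\varepsilon^2+\|w\|^2$. Taking $w=\pm\varepsilon W_i$ yields
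$$2|\langle\xi,W_i\rangle|\le\varepsilon(2+\|W_i\|^2)\le\varepsilon(3+\sigma_2^2).$$
Hence $\|\xi+W_i\|^2$ differs from $D+\sigma_i^2$ by at most $\varepsilon^2+\varepsilon+\varepsilon(3+\sigma_2^2)\le\gamma D$. Finally, $\xi+W_1=U-\hat Y$ and $\xi+W_2=U-\hat Z$. ∎

Neither $U$ nor $\mathcal T$ depends on $h_2$ or $h_3$. The next two steps average over these two maps.

### 3.4 Reliability

Let $L=\Lambda_1\cap B(\hat Y,\,D+\sigma_1^2+\gamma D)$. By $(*)$, $L$ contains at most one point of $p_1G$. So Lemma 1(a) gives
$$\mathbb E|L|\le1+O\big((1+\sigma_1^2/D+\gamma)^{n/2}\big)=O\big(e^{n(I_1+\gamma)}\big).$$

On $\mathcal T$ we have $U\in L$. We also have $\hat U\in L$, since $\hat U$ is at least as close to $\hat Y$. An error therefore requires a point $v\in L\setminus\{U\}$ with $h_2(v)=h_2(U)$. Condition on the source and $h_1$, and apply $(*)$ to each such $v$. Averaged over the lattices,
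$$\mathbb P(\hat K\ne K)\le\mathbb P(\mathcal T^c)+\frac{\mathbb E|L|}{p_2}=e^{-\Omega(n)}. \tag{8}$$

### 3.5 Secrecy

Fix $h_1$ and $Z=z$, and write $\mathbb P_z$ and $\mathbb E_z$ for the conditional probability and expectation. The coordinates of $X$ are now independent $N(\hat z_j,\sigma_2^2)$ variables.

*No value of $U$ is likely on $\mathcal T$.* Completing the square in each coordinate gives, for every $u$,
$$\mathbb E_z\exp\Big(-\frac{n\|X-u\|^2}{2D}\Big)=\exp\Big(-nI_2-\frac{n\|u-\hat z\|^2}{2(D+\sigma_2^2)}\Big).$$
The event $\{U=u\}\cap\mathcal T$ is empty unless $\|u-\hat z\|^2\ge(1-\gamma)(D+\sigma_2^2)$. It also implies $\|X-u\|^2\le(1+\gamma)D$. So by Markov's inequality,
$$\mathbb P_z(U=u,\ \mathcal T)\le e^{n(1+\gamma)/2}\,e^{-nI_2-n(1-\gamma)/2}=e^{-n(I_2-\gamma)}=:\kappa. \tag{9}$$

*Hashing.* Put $h=(h_2,h_3)$ and $M=p_2p_3$. The choice of primes gives $M\kappa\le4e^{-n\gamma}$.

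Let $q=\mathbb P_z(\mathcal T)$, and suppose $q>0$. Conditioned further on $\mathcal T$, the law of $U$ has atoms of mass at most $\kappa/q$ and support of diameter $O(1)$. Let $\nu$ be the image of this law under $h$. By $(*)$, two distinct points of the support collide under $h$ with probability $1/M$. Therefore
$$\mathbb E_h\sum_t\nu(t)^2\le\frac\kappa q+\frac1M .$$
Since $\log x\le x-1$,
$$\mathbb E_h\big[\log M-H(\nu)\big]=\mathbb E_h\sum_t\nu(t)\log\big(M\nu(t)\big)\le M\,\mathbb E_h\sum_t\nu(t)^2-1\le\frac{M\kappa}{q}.$$
For each fixed $h$, concavity and nonnegativity of entropy give $H(h(U)\mid Z=z)\ge qH(\nu)$. Hence
$$\mathbb E_h\big[\log M-H(h(U)\mid Z=z)\big]\le(1-q)\log M+M\kappa .$$
This holds trivially when $q=0$ as well.

For fixed $h_1,h_2,h_3$, define $\Delta=\log M-H(h(U)\mid Z)\ge0$. Average the last bound over $z$ and $h_1$. Since $\log M=O(n)$,
$$\mathbb E\Delta\le\mathbb P(\mathcal T^c)\log M+M\kappa=e^{-\Omega(n)}. \tag{10}$$

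### 3.6 Conclusion

By (8), (10) and $\mathbb P(a_1\ne0)\ge\frac12$, some choice of $a_1\ne0$, $a_2$ and $a_3$ satisfies
$$\mathbb P(\hat K\ne K)+\Delta=e^{-\Omega(n)}.$$
Fix this choice, so that the protocol is deterministic. Then $\Lambda_1$ has covolume $p_1n^{-n}$, whose $(2/n)$-th power tends to $2\pi eD$.

The maps $h_2$ and $h_3$ embed $\Lambda_1/\Lambda_2$ in $\mathbb F_{p_2}$ and $\Lambda_2/\Lambda_3$ in $\mathbb F_{p_3}$. So $|\mathcal S|\le p_2\le e^{nR_P}$ and $|\mathcal K|\in\{1,p_3\}$.

The pair $(S,K)$ determines the coset $S+K=U+\Lambda_3$, and hence determines $h(U)$. Thus
$$H(K\mid S,Z)=H(S,K\mid Z)-H(S\mid Z)\ge(\log M-\Delta)-\log p_2=\log p_3-\Delta .$$
This is positive, so $|\mathcal K|=p_3\ge e^{nR_K}$. Moreover,
$$\big[\log|\mathcal K|-H(K)\big]+I(K;S,Z)=\log p_3-H(K\mid S,Z)\le\Delta .$$
Both terms on the left are nonnegative, so both are $e^{-\Omega(n)}$. The theorem is proved. ∎

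## 4. Remarks

**Optimality.** Substituting $e^{-2R_P}=D/(D+\sigma_1^2)$ in (3) gives exactly the key-rate bound in (4). So the unmodified protocol achieves every key rate below the optimum (3) whenever $R_P>\frac12\log(1+\sigma_1^2/\sigma_x^2)$.

A fixed offset gives the rest of the curve. The hypotheses $\mathbb EX=0$ and $D<\sigma_x^2$ were used only for the bounds on $\|X\|^2$ in (5). For any $D>0$, add $\sqrt D$ to every coordinate of $X$, $\hat Y$ and $\hat Z$. The $W_i$ do not change, and $\|X\|^2$ now concentrates exponentially at $\sigma_x^2+D>D$. The proof applies with $\sigma_x^2+D$ in place of $\sigma_x^2$.

**The source of the half nat.** In place of (9), one could bound the probability of a Voronoi cell by its volume times the peak Gaussian density. This gives $\kappa=(eD/\sigma_2^2)^{n/2}e^{o(n)}$, and the same argument then yields exactly the rates (2).

**Scope.** As in [1], the theorem asserts that suitable lattices exist, and it makes no claim about the cost of nearest-point search. The goodness properties and pointwise flatness bounds that serve as intermediate steps in [1] are neither used nor claimed.
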